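\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[hmargin=1.15in,vmargin=1.15in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\setlist[enumerate,1]{label=(\arabic*),ref=\arabic*,font=\normalfont}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathcal X_{q,n}}
\newcommand{\HH}{\mathcal H}
\newcommand{\LL}{\mathcal L}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\ord}{ord}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem~A}
\newtheorem*{theoremB}{Theorem~B}

\begin{document}
\title[A short proof of the Ma--Wang theorem]
{A short proof of the Ma--Wang theorem on maximal curves not covered
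by the Hermitian curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ma and Wang introduced a family of Kummer curves $\X$ over
$\F_{q^{2n}}$. They proved that these curves are maximal, that they
are not covered by the Hermitian curve when $q>2$ and $n\ge3$, and
that they have $(q^n+1)q(q^2-1)$ automorphisms when $n\ge4$.
We derive all three statements, for both parities of $n$ at once,
from an explicit basis of one Riemann--Roch space. A Hermitian
relation among the basis elements gives maximality without counting
points. Their pole orders exclude a covering, by an argument at a
single point, and also determine the automorphism group.
The non-covering criterion applies to the
Garcia--G\"uneri--Stichtenoth curves as well.
\end{abstract}
\maketitle

\section{Introduction}

By a curve we mean a smooth, projective, geometrically irreducible
one. A curve of genus \(g\) over \(\F_{l^2}\) has at most
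\(l^2+1+2gl\) rational points, and it is maximal when it has exactly
this many. The basic example is the Hermitian curve
\(\HH_l:b^l+b=a^{l+1}\), a smooth plane curve of genus \(l(l-1)/2\).
Every curve that it covers over \(\F_{l^2}\) is again maximal.

The first maximal curves shown not to arise in this way are the GK
curves of Giulietti and Korchm\'aros \cite{GK2009}, for which
\(l=q^3\) and \(q>2\). They have two generalizations to \(l=q^n\)
with \(n\) odd: the GGS curves of Garcia, G\"uneri, and Stichtenoth
\cite{GGS2010}, and the BM curves of Beelen and Montanucci
\cite{BM2018}. For \(q>2\), Galois coverings of these by \(\HH_l\)
were excluded in \cite{DM2012} and \cite{BM2018}.

Ma and Wang \cite{MW} found a family defined for all \(n\).
Fix a prime power \(q\), an integer \(n\ge1\), and a nonzero element
\(c\) of \(k=\F_{q^{2n}}\) such that \(c^{q^n}=-c\). Their curve
\(\X\) is the smooth projective model over \(k\) of
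\begin{equation}\label{eq:intro-model}
 z^{q^n+1}=c(u^q-u)
 \bigl(1+(u^q-u)^{q-1}\bigr)^{\frac{q^{n-1}-1}{q-1}}.
\end{equation}
It is Hermitian for \(n\le2\), the GK curve for \(n=3\), and the BM
curve for odd \(n\ge5\); we shall not use these identifications.
Our purpose is to give a short proof of their main theorem
\cite[Theorem~A]{MW}.

\begin{theoremA}[Ma--Wang]
The following hold for all prime powers \(q\) and all \(n\ge1\).
\begin{enumerate}
\item \(\X\) is a \(k\)-maximal curve of genus
\[
 g(\X)=
 \begin{cases}
 \bigl((q^2-1)q^n-q^2(q-1)\bigr)/2,&n\text{ odd},\\
 (q^2-1)q^n/2,&n\text{ even}.
 \end{cases}
\]
\item For \(q>2\) and \(n\ge3\), every \(k\)-morphism
\(\HH_{q^n}\to\X\) is constant.
\item For \(n\ge4\), the curve \(\X\) has exactly
\((q^n+1)q(q^2-1)\) automorphisms over \(\overline k\), and each of
them is defined over \(k\).
\end{enumerate}
\end{theoremA}

The method also yields \cite[Theorem~B]{MW} in a few lines.

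\begin{theoremB}[Ma--Wang]
For \(q>2\) and odd \(n\ge5\), every \(k\)-morphism from
\(\HH_{q^n}\) to the GGS curve or to the BM curve is constant.
\end{theoremB}

In \cite{MW}, maximality is obtained by counting split places with
the help of the involutions of \(\PGL_2(q)\). Non-covering is obtained
by lifting relations on the curve to identities between ternary
forms, which are then contradicted by L\"uroth's theorem for odd
\(n\) and by unique factorization for even \(n\). The automorphism
group is quoted from \cite{BM2018} for odd \(n\), and is found for
even \(n\) through ramification groups and genus estimates for
several quotients. More recently, Ma and Wang proved that a separable
covering of degree at most \(l/3\) from \(\HH_l\) to a curve of genus
at least two is Galois \cite[Theorem~B]{MW2}. This deeper result
reduces Theorem~A(2) to the Galois case. We have not been able to
consult their companion preprint \emph{New maximal elements among
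maximal curves}.

Our proof rests on a basis \(1,u,y_0,\ldots,y_s\) of
\(\LL((q^n+1)P_\infty)\), where \(P_\infty\) is the pole of \(u\).
A three-term recurrence writes \(c(u^{q^n}-u)\) as a linear
combination of the \(y_i^{q^n+1}\), and this gives maximality.
The positive vanishing orders of the linear series at \(P_\infty\) are
\[
 1,\quad 1+j,\quad 1+2j,\quad\ldots,\quad 1+sj,\quad q^n+1,
 \qquad\text{where } j=q^2-q.
\]
After pullback by a covering of degree \(d\) from \(\HH_{q^n}\), this
sequence would have to jump over the interval \((d,q^n)\), and it
grows too slowly to do so. Finally, all its terms are congruent to
\(1\) modulo \(q\), and this property singles out the orbit of
\(P_\infty\).

Several ingredients are due to others. From \cite{MW} we take the
genus computation, the functions \(y_i\) (introduced there for even
\(n\)), the lifts of \(\PGL_2(q)\), and the idea of combining the
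Hurwitz bound on \(d\) with a representation of pullbacks by forms of
degree \(d\); all of these are proved again below. For odd \(n\), the
Weierstrass semigroups at the ramified points and the dimension of
the series were found by Montanucci and Pallozzi Lavorante \cite{MP}.
The passage from a Hermitian relation to maximality is the argument
of Korchm\'aros and Torres \cite{KT2001}, applied to \(n=3\) in
\cite{GK2009}. Recurrences like ours occur in the study of
\(x^{q+1}+x+a\) \cite{KCM2021} and of supersingular Drinfeld modules
\cite{BB}. The rationality of automorphisms of maximal curves is
\cite[Theorem~3.10]{GSY2015}, and isolating an orbit by its pole
numbers is a standard method, used for the GGS curves in
\cite{GOS2013}. What we add is the relation in
Lemma~\ref{lem:hermitian}, the one-point criterion in
Lemma~\ref{lem:criterion}, and the congruence argument in
Lemma~\ref{lem:orbit}.

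Section~\ref{sec:family} determines the basis and proves
Theorem~A(1). Section~\ref{sec:noncover} proves Theorem~A(2) and
Theorem~B, and Section~\ref{sec:aut} proves Theorem~A(3).
The Galois quotients studied in \cite{MW} are not considered here.

\section{The Ma--Wang family of maximal curves}
\label{sec:family}

Points, functions, and divisors are taken over \(\overline k\), and
``rational'' means \(k\)-rational. We write \(p\) for the
characteristic and \(\Fr\) for the Frobenius morphism over \(k\). Set
\[
 l=q^n,\qquad N=l+1,\qquad j=q^2-q,\qquad
 r=\frac{q^{n-1}-1}{q-1},\qquad
 s=\Bigl\lfloor\frac r{q+1}\Bigr\rfloor.
\]
Then \(N=jr+q+1\). Since \(r=1+q+\cdots+q^{n-2}\), the remainder
\(r-(q+1)s\) is \(0\) for odd \(n\) and \(1\) for even \(n\).

\subsection{Genus and a Riemann--Roch basis}

Equation \eqref{eq:intro-model} reads
\[
 z^N=cAB^r,\qquad A=u^q-u,\qquad B=1+A^{q-1}.
\]
As \(AB=u^{q^2}-u\), the polynomials \(A\) and \(B\) are separable
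and coprime. Moreover \(\deg B=j\) and \(\deg(AB^r)=l\).
By Kummer theory \cite[Proposition~3.7.3]{Sti}, \(u\) is a tame
cyclic covering of \(\PP^1\) of degree \(N\), unramified outside
\(\PP^1(\F_{q^2})\). Let \(C\) be its Galois group. Above each
\(a\in\PP^1(\F_q)\) there is a single point \(P_a\), necessarily
rational, and \(u,z\) have pole orders \(N,l\) at \(P_\infty\).
Above each root of \(B\) there are
\(\varepsilon=\gcd(N,r)=\gcd(q+1,r)\) points.

\begin{proposition}\label{prop:genus}
The genus \(g\) of \(\X\) is as stated in Theorem~A(1).
If \(n\ge3\), then \(2g-2\ge(q^2-2)N\).
\end{proposition}

\begin{proof}
By the Hurwitz formula,
\[
 2g-2=-2N+(q+1)(N-1)+j(N-\varepsilon)
     =(q^2-1)N-(q+1+j\varepsilon).
\]
Here \(\varepsilon=q+1\) for odd \(n\) and \(\varepsilon=1\) for even
\(n\), which gives the genus. For \(n\ge3\) we have
\(q+1+j\varepsilon\le q^3+1\le N\).
\end{proof}

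Put \(v=z^j/B\), \(\tau=A^j/B^{q+1}\), and \(y_i=zv^i\) for
\(i\ge0\). Then \(\ord_{P_\infty}(y_i)=ij-l\), and \(N=jr+q+1\) gives
\begin{equation}\label{eq:norm}
 y_i^N=(cA)^{1+ij}B^{r-i(q+1)}=cAB^r(c^j\tau)^i.
\end{equation}

\begin{lemma}\label{lem:basis}
The functions \(1,u,y_0,\ldots,y_s\) form a basis of
\(\LL(NP_\infty)\).
\end{lemma}

\begin{proof}
By \eqref{eq:norm}, \(y_i\in\LL(NP_\infty)\) if and only if
\(i\le s\). The listed functions have distinct pole orders, so they
are independent. The space \(\LL(NP_\infty)\) is spanned by
eigenvectors of \(C\), that is, by functions \(z^th\) with
\(0\le t<N\) and \(h\in\overline k(u)^*\). For such an element of
the space, \(A^tB^{tr}h^N\) is a polynomial. Hence so is \(B^ih\),
where \(i=\lfloor tr/N\rfloor\); let \(\delta\) be its degree.
The pole order of \(z^th\) is \(N(t-ij+\delta)-t\le N\), so
\[
 t-ij+\delta\le1.
\]
If \(t=0\), then \(h\) is a polynomial of degree at most one.
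If \(t>0\), then \(ij\le tjr/N<t\). Thus \(t=1+ij\) and
\(\delta=0\), and \(z^th\) is a constant multiple of \(y_i\).
\end{proof}

Let \(P\) be a rational point of any curve over \(k\). We call
\(\nu\) an \emph{order at \(P\)} if some effective divisor linearly
equivalent to \(NP\) has multiplicity \(\nu\) at \(P\).
By Lemma~\ref{lem:basis}, the positive orders at \(P_\infty\) are
exactly
\begin{equation}\label{eq:orders}
 1,\quad 1+j,\quad 1+2j,\quad\ldots,\quad 1+sj,\quad N.
\end{equation}

\subsection{Maximality}

The basis satisfies a Hermitian relation.

\begin{lemma}\label{lem:hermitian}
There are \(\beta_0,\ldots,\beta_s\in\F_l\) such that
\begin{equation}\label{eq:hermitian}
 c(u^l-u)=\sum_{i=0}^s\beta_i\,y_i^{l+1}.
\end{equation}
\end{lemma}

\begin{proof}
For \(t\ge1\), put \(L_t=u^{q^t}-u\), \(r_t=(q^{t-1}-1)/(q-1)\), and
\(R_t=L_t/(AB^{r_t})\). Since \(L_{t+1}-L_t=A^{q^t}\), we have
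\(L_{t+2}-L_{t+1}=A^{(q-1)q^t}(L_{t+1}-L_t)\), that is,
\[
 L_{t+2}=B^{q^t}L_{t+1}-A^{jq^{t-1}}L_t.
\]
Divide by \(AB^{r_{t+2}}\) and use
\(r_{t+2}=r_{t+1}+q^t=r_t+(q+1)q^{t-1}\) to obtain
\[
 R_{t+2}=R_{t+1}-\tau^{q^{t-1}}R_t,\qquad R_1=R_2=1.
\]
By induction, \(R_t\) is a polynomial in \(\tau\) over \(\F_p\) of
degree at most \(r_t/(q+1)\). Write
\(R_n=\sum_{i=0}^s\gamma_i\tau^i\) and multiply by \(cAB^r\).
By \eqref{eq:norm}, this gives \eqref{eq:hermitian} with
\(\beta_i=\gamma_ic^{-ij}\), which lies in \(\F_l\) because \(j\) is
even and \(c^2\in\F_l\).
\end{proof}

\begin{theorem}\label{thm:maximal}
The Frobenius acts on the Jacobian \(J\) of \(\X\) as multiplication
by \(-l\). In particular, \(\X\) is maximal over \(k\), and
\(NP\sim NP_\infty\) for every rational point \(P\).
\end{theorem}

\begin{proof}
For a point \(P\) that is not rational, consider the function
\[
 h=c\bigl(u(P)^l-u\bigr)-\sum_{i=0}^s\beta_i\,y_i(P)^l\,y_i.
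\]
Its pole divisor is \(NP_\infty\). By \eqref{eq:hermitian},
\[
 h=c\bigl(u(P)-u\bigr)^l
   -\sum_{i=0}^s\beta_i\bigl(y_i(P)-y_i\bigr)^l\,y_i,
\]
so \(\ord_P(h)\ge l\). Since \(c^l=-c\) and \(\beta_i^l=\beta_i\),
the definition of \(h\) also gives \(h(\Fr(P))=h(P)^l=0\).
This accounts for all \(N\) zeros of \(h\), and therefore
\[
 lP+\Fr(P)\sim NP_\infty.
\]
Thus the morphism \(\X\to J\), \(P\mapsto(\Fr+l)[P-P_\infty]\),
vanishes at all but finitely many points, hence everywhere.
The classes \([P-P_\infty]\) generate \(J\), so \(\Fr=-l\) on \(J\).
All \(2g\) eigenvalues of Frobenius are then \(-l\), and Weil's
formula gives \(\#\X(k)=l^2+1+2gl\). For rational \(P\) we get
\(N[P-P_\infty]=(\Fr+l)[P-P_\infty]=0\).
\end{proof}

Proposition~\ref{prop:genus} and Theorem~\ref{thm:maximal} prove
Theorem~A(1).

\section{Non-covering by the Hermitian curve}
\label{sec:noncover}

\subsection{Multiplicities and a one-point criterion}

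We use the classical fact that the forms of a given degree cut out a
complete linear series on a smooth plane curve
\cite[Section~8.1]{Ful}.

\begin{lemma}\label{lem:gap}
Let \(D\) be an effective rational divisor of degree \(d\ge1\) on
\(\HH_l\), and let \(E\sim ND\) be effective. Then the multiplicity
of \(E\) at any point is at most \(d\) or at least \(l\).
\end{lemma}

\begin{proof}
The tangent line at a point \(Q\) of \(\HH_l\) cuts out
\(lQ+\Fr(Q)\). This is clear at infinity. At \(Q=(a_0,b_0)\) the
tangent is \(b=a_0^la-b_0^l\), and on it \(a^{l+1}-b^l-b\) restricts
to \((a-a_0)^l(a-a_0^{l^2})\). Hence the tangents at the points of
\(D\), taken with multiplicity, cut out \(lD+\Fr(D)=ND\).
By completeness, \(E\) is also cut out by a form \(G\) of degree
\(d\).

Given \(Q\), choose affine coordinates \(\xi,\eta\) centered at
\(Q\) in which the tangent is \(\eta=0\). Then \(\ord_Q(\xi)=1\),
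\(\ord_Q(\eta)\ge l\), and \(G(\xi,\eta)\equiv G(\xi,0)\pmod\eta\).
If \(\ord_QG(\xi,\eta)<l\), it follows that \(G(\xi,0)\ne0\) and
\(\ord_QG(\xi,\eta)=\ord_QG(\xi,0)\le d\).
\end{proof}

\begin{lemma}\label{lem:criterion}
Let \(X\) be a curve over \(k\), and put \(\lambda=(2g(X)-2)/N\).
Suppose that at some rational point \(P\) there are orders
\[
 1=\nu_0<\nu_1<\cdots<\nu_t=N
 \qquad\text{with}\qquad
 \nu_{i+1}\le\lambda\nu_i\quad(0\le i<t).
\]
Then every \(k\)-morphism \(\HH_l\to X\) is constant.
\end{lemma}

\begin{proof}
A nonconstant \(k\)-morphism factors as a \(p\)-power Frobenius map
followed by a separable \(k\)-morphism \(\pi\)
\cite[Corollary~II.2.12]{Sil}. As \(\HH_l\) is defined over \(\F_p\),
the source of \(\pi\) is again \(\HH_l\). Let \(d=\deg\pi\).
The Hurwitz formula gives \(d\lambda N\le2g(\HH_l)-2=N(l-2)\), and
the hypothesis forces \(\lambda>1\). Hence
\[
 d<\lambda d<l.
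\]
Choose a point \(Q\) above \(P\), with ramification index \(e\le d\).
By pullback, each \(e\nu_i\) is the multiplicity at \(Q\) of an
effective divisor equivalent to \(N\pi^*P\). We have
\(e\nu_0\le d\). If \(e\nu_i\le d\), then
\(e\nu_{i+1}\le\lambda d<l\), so \(e\nu_{i+1}\le d\) by
Lemma~\ref{lem:gap}. By induction \(eN\le d<l\), which is absurd.
\end{proof}

\subsection{The family \texorpdfstring{\(\X\)}{X(q,n)}}

\begin{proof}[Proof of Theorem~A(2)]
Since \(n\ge3\), we have \(s\ge1\), and
Proposition~\ref{prop:genus} gives \(\lambda\ge q^2-2\).
From \(r\le(q+1)s+1\) we obtain
\[
 N=jr+q+1\le(q+1)(1+sj)+j\le(q+2)(1+sj).
\]
So the last ratio of consecutive terms in \eqref{eq:orders} is at
most \(q+2\), and the others are at most \(j+1\). For \(q\ge3\) we
have \(q+2\le j+1\le q^2-2\), and Lemma~\ref{lem:criterion} applies
at \(P_\infty\).
\end{proof}

\subsection{The GGS and BM curves}

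\begin{proof}[Proof of Theorem~B]
Put \(m=N/(q+1)=1+sj\). Both curves have the genus displayed in
Theorem~A(1) for odd \(n\)
\cite[Proposition~2.2]{GGS2010}, \cite[Proposition~2.1]{BM2018},
so again \(\lambda\ge q^2-2\ge j+1\).

The GGS curve is given by \(x^q+x=y^{q+1}\) and \(w^m=y^{q^2}-y\).
The functions \(w,y,x\) have a single common pole \(O\), of orders
\(q^3,qm,N\), and they vanish to orders \(1,m,N\) at the origin
\(P\). Thus \((x)=NP-NO\), and the elements
\(w,w^2,\ldots,w^{q^{n-3}},y,x\) of \(\LL(NO)\) give the orders
\[
 1,\quad2,\quad\ldots,\quad q^{n-3},\quad m,\quad N
\]
at \(P\). Since \(m\le(q^2-q+1)q^{n-3}\) and \(N=(q+1)m\), all
consecutive ratios are at most \(j+1\), and
Lemma~\ref{lem:criterion} applies.

The BM curve has a rational point whose pole numbers include \(N\)
and \(qm+ij\) for \(0\le i\le s\) \cite[Theorem~1.1]{MP}. Since
\(N-(qm+ij)=1+(s-i)j\), the numbers \eqref{eq:orders} are orders at
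that point, and the proof of Theorem~A(2) applies unchanged.
\end{proof}

\section{The automorphism group}
\label{sec:aut}

In this section \(n\ge4\), so that \(s\ge2\) and \(g\ge2\).
Let \(\Aut(\X)\) be the automorphism group over \(\overline k\), and
put \(\Omega=\{P_a:a\in\PP^1(\F_q)\}\).

\begin{lemma}\label{lem:orbit}
Every \(\sigma\in\Aut(\X)\) is defined over \(k\) and sends
\(P_\infty\) into \(\Omega\).
\end{lemma}

\begin{proof}
The Frobenius conjugate \(\sigma'\) of \(\sigma\) satisfies
\(\sigma'\circ\Fr=\Fr\circ\sigma\). On \(J\), the Frobenius is
multiplication by \(-l\), which is surjective and commutes with all
endomorphisms. So \(\sigma'\) and \(\sigma\) agree on \(J\).
The automorphism group of a curve of genus at least two acts
faithfully on its Jacobian \cite[Theorem~1.13]{DM1969}. Hence
\(\sigma'=\sigma\), and \(\sigma\) is defined over \(k\).

The point \(P=\sigma(P_\infty)\) is therefore rational. Its positive
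orders are the numbers \eqref{eq:orders}, all congruent to \(1\)
modulo \(q\). Suppose that \(P\notin\Omega\). Since
\(NP\sim NP_\infty\), the number \(\ord_P(h)\) is an order at \(P\)
for every nonzero \(h\in\LL(NP_\infty)\).

If \(B(P)=0\), then \eqref{eq:norm} gives
\(\ord_P(y_0)=r/\varepsilon\) and
\(\ord_P(y_1)=(r-q-1)/\varepsilon\). Both are positive, and their
difference \((q+1)/\varepsilon\) is prime to \(q\), a contradiction.

If \(B(P)\ne0\), then \(A,B,z,v\) are units at \(P\), and \(u-u(P)\)
is a local parameter. Since \(p\mid j\),
\[
 \frac{dv}{v}=-\frac{dB}{B}=-\frac{A^{q-2}}{B}\,du,
\]
so \(v-v(P)\) has a simple zero at \(P\). The function
\(z(v-v(P))^2\) is a linear combination of \(y_0,y_1,y_2\), and
shows that \(2\) is an order at \(P\). This is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~A(3)]
For \(\alpha\in\F_q^*\) and \(\beta\in\F_q\), the substitution
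\(u\mapsto\alpha u+\beta\) sends \((A,B)\) to \((\alpha A,B)\).
The substitution \(u\mapsto-1/u\) sends \((A,B)\) to
\((A/u^{q+1},B/u^j)\). Hence
\[
 (u,z)\mapsto(\alpha u+\beta,\mu z)\quad(\mu^N=\alpha),
 \qquad (u,z)\mapsto(-1/u,\,z/u)
\]
are automorphisms of \(\X\). They generate a group that preserves
\(\Omega\) and acts on it as \(\PGL_2(q)\) acts on \(\PP^1(\F_q)\),
so \(3\)-transitively. By Lemma~\ref{lem:orbit}, \(\Omega\) is then
the full orbit of \(P_\infty\). Thus \(\Aut(\X)\) acts transitively
on the \(q(q^2-1)\) ordered triples of distinct points of \(\Omega\).

An automorphism fixing \(P_0,P_1,P_\infty\) fixes \(u\), because
\(u\) is the only function with divisor \(NP_0-NP_\infty\) and value
\(1\) at \(P_1\). The stabilizer of this triple is therefore \(C\),
and \(\lvert\Aut(\X)\rvert=Nq(q^2-1)\). All automorphisms are defined
over \(k\) by Lemma~\ref{lem:orbit}.
\end{proof}

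\section*{Declaration on the use of AI}

The arguments and the text of this note were produced by an AI system.

\end{document}
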